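\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\Nscr}{\mathscr{N}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1.}\quad}

\begin{document}

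\title[Rank of divisors beyond hyperelliptic graphs]{Rank of divisors under specialization beyond hyperelliptic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi and Yamaki asked which vertex-weighted graphs are reduction graphs of a curve to which every divisor lifts with its rank, and they answered this for hyperelliptic graphs. We show that their condition on bridges is necessary for every graph. We extend their characterization to all graphs with at least three end blocks and to all cactus graphs, a class in which every gonality occurs. The main new phenomenon is rigidity: if all divisors lift, then a single cycle of small torsion order in a chain of cycles determines the gonality of the curve and the torsion orders of all the middle cycles.
\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

\subsection{Introduction}
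The divisor theory of graphs of Baker and Norine \cite{BN} is tied to that of curves by specialization. Let $\KK$ be a complete discrete valuation field, $R$ its ring of integers, and $k$ its residue field, which we assume to be algebraically closed. Let $(G,\omega)$ be a connected vertex-weighted graph of genus $g$, and $\Gamma$ the metric graph of $G$ with edges of length $1$. By a \emph{model} of $(G,\omega)$ we mean a regular, generically smooth, semi-stable $R$-curve $\Xscr$ with reduction graph $(G,\omega)$. We write $X$ for its geometric generic fiber and $\tau_*:\Div(X)\to\Div(\Gamma_\QQ)$ for the specialization map.

Attach $\omega(v)$ \emph{virtual} loops at each vertex $v$ to obtain $G^\omega$ and $\Gamma^\omega$. The rank $r(D)$ of a divisor $D$ on $\Gamma$ is its Baker--Norine rank on $\Gamma^\omega$. The specialization lemma \cite{B,AC} gives $r(\tau_*\widetilde D)\ge r_X(\widetilde D)$. Kawaguchi and Yamaki asked when this loses nothing.

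\begin{Question}[{\cite[Question~1.1]{KY}}]\label{q}
Which $(G,\omega)$ have a model with the following property?
\begin{enumerate}
\item[(C)] Every $D\in\Div(\Gamma_\QQ)$ equals $\tau_*\widetilde D$ for some $\widetilde D$ with $r_X(\widetilde D)=r(D)$.
\end{enumerate}
\end{Question}

We also consider their stronger condition (C$'$), and a weaker condition that involves only pencils.
\begin{enumerate}
\item[(C$'$)] Every $D\in\Div(\Gamma_\QQ)$ is linearly equivalent to some $\sum n_i[y_i]$ for which there are $P_i\in X$ with $\tau(P_i)=y_i$ and $r_X(\sum n_iP_i)=r(D)$.
\item[(C$_1$)] Every $D\in\Div(\Gamma_\QQ)$ of positive rank is the specialization of a divisor of positive rank.
\end{enumerate}
A graph is \emph{hyperelliptic} if $g\ge2$ and it carries a divisor of degree $2$ and rank $1$. For such graphs and $\operatorname{char}(k)\ne2$, the main theorem of \cite{KY} says that a model with (C), or with (C$'$), exists if and only if the following holds.
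\begin{enumerate}
\item[(B)] Each vertex $v$ lies on at most $2\omega(v)+2$ bridges whose two sides both have positive genus.
\end{enumerate}

Our aim is to go beyond hyperelliptic graphs. Let $\overline G$ be obtained from $G^\omega$ by contracting all bridges. A \emph{block} is a maximal connected subgraph of $\overline G$ that is not disconnected by removing a point; in particular each loop is a block. An \emph{end} is a block that meets the union of the other blocks in exactly one point. We call $(G,\omega)$ a \emph{cactus} if all its blocks are cycles, and a \emph{chain} if moreover it has at most two ends.

Number the cycles $\gamma_1,\dots,\gamma_g\subset\Gamma^\omega$ of a chain in their natural order. Let $u_i$ and $v_i$ be the points of $\gamma_i$ nearest to $\gamma_{i-1}$ and $\gamma_{i+1}$, respectively. We allow $v_i=u_{i+1}$. For $1<i<g$, these points cut $\gamma_i$ into arcs of positive lengths $\ell_i,\ell_i'$, and the class of $[u_i]-[v_i]$ has order
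\[
m_i=(\ell_i+\ell_i')/\gcd(\ell_i,\ell_i').
\]

\begin{Definition}
An index $1<i<g$ is \emph{resonant} if $m_i\le\min(i,g+1-i)$. For $2\le m\le(g+1)/2$, a chain is \emph{$m$-uniform} if $m_i=m$ for $m\le i\le g+1-m$ and no other index is resonant. A chain is \emph{uniform} if it is $m$-uniform for some $m$ or has no resonant index.
\end{Definition}

\begin{Theorem}\label{thm:main}
Assume that $\operatorname{char}(k)\neq2$ and $g\ge2$. Suppose that one of the following holds\textup{:}
\begin{enumerate}
\item[(a)] $(G,\omega)$ is hyperelliptic\textup{;}
\item[(b)] $(G,\omega)$ is a cactus\textup{;}
\item[(c)] $(G,\omega)$ has at least three ends\textup{;}
\item[(d)] $\omega=0$, and some connected union of blocks is hyperelliptic of genus at least $3$.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item[(i)] $(G,\omega)$ is a hyperelliptic graph satisfying \textup{(B)}, or a uniform chain.
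\item[(ii)] $(G,\omega)$ has a model satisfying \textup{(C)}.
\item[(iii)] $(G,\omega)$ has a model satisfying \textup{(C$'$)}.
\item[(iv)] $(G,\omega)$ has a model satisfying \textup{(C$_1$)}.
\end{enumerate}
\end{Theorem}

Case (a) is the theorem of Kawaguchi and Yamaki, which we use. Case (c) removes every hypothesis on the graph from one direction of their theorem.

\begin{Corollary}\label{cor:main}
Assume that $\operatorname{char}(k)\ne2$. Let $(G,\omega)$ be any vertex-weighted graph of genus at least $2$ that has a model satisfying \textup{(C)}. Then \textup{(B)} holds. If $(G,\omega)$ is not hyperelliptic, then it has at most two ends, and in particular $\sum_v\omega(v)\le2$.
\end{Corollary}

For chains we determine all the models that satisfy (C), with no assumption on the characteristic.

\begin{Theorem}\label{thm:chain}
Let $(G,\omega)$ be a chain of genus $g\ge3$. For a model $\Xscr$, each of \textup{(C)}, \textup{(C$'$)} and \textup{(C$_1$)} is equivalent to the following\textup{:} either no index is resonant, or for some $m$ the chain is $m$-uniform and $X$ has a divisor of degree $m$ and positive rank. Every uniform chain has such a model over the given ring $R$.
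\end{Theorem}

\subsection{Remarks}

\begin{Remark}
Question~\ref{q} was answered for non-hyperelliptic graphs of genus $3$ in \cite{KY2}. Cartwright, Jensen and Payne \cite{CJP} proved (C) for weightless chains with generic edge lengths; see also He \cite{He}. Jensen and Ranganathan \cite{JR} lifted certain families of divisors on $m$-gonal chains, which are essentially our weightless $m$-uniform chains. Cook-Powell and Jensen \cite[Conjecture~1.7]{CPJ} conjectured that all divisors on these chains lift with their splitting type, and Larson, Larson and Vogt \cite{LLV} proved a regeneration theorem for the analogous chains of elliptic curves. These works concern sufficient conditions. We need a lifting theorem that allows vertex weights, missing bridges and the exact bounds on the $m_i$, and we prove it here. The main point of Theorem~\ref{thm:chain} is the converse: no other chain works, however the curve is chosen.
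\end{Remark}

\begin{Remark}
By Pflueger \cite{P1}, the absence of resonant indices means that $\Gamma^\omega$ is Brill--Noether general. Tropical Brill--Noether loci of excess dimension, and the failure of Martens' theorem on graphs, appear in \cite{LPP,KKW,Co} and in the appendix by Jensen and Len to \cite{Len}. Excess dimension alone does not contradict (C), because the curve may be special too.
\end{Remark}

\begin{Remark}
We do not answer Question~\ref{q} in full. The graphs that remain are non-hyperelliptic, have genus at least $4$ and at most two ends, and contain a block of genus at least $2$.
\end{Remark}

\subsection{Strategy of the proof}
Sect.~\ref{sec:prelim} collects known results. In Sect.~\ref{sec:ends} we show that in cases (c) and (d) the graph has so many pencils that Martens' theorem forces $X$ to be hyperelliptic. In Sect.~\ref{sec:pencils} we treat a chain with a resonant index. It has a family of pencils whose lifts have non-injective Petri map. Specializing the kernel, we find that these lifts have so many base points that a pencil of degree $m$ remains, and this forces uniformity.

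For the other direction, Sect.~\ref{sec:curves} constructs a model with a pencil $H$ of degree $m$. Sect.~\ref{sec:paths} expresses the rank of $D$ through effective representatives of classes $D-e\,\tau_*H$, and Sect.~\ref{sec:lift} lifts these representatives simultaneously. The proofs are assembled in Sect.~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Specialization}
We call a divisor class \emph{rational} if it meets $\Div(\Gamma_\QQ)$. The following facts are in \cite{B,AC} and \cite[\S2, \S7]{KY}. Contracting a bridge changes neither the divisor class group nor the ranks. A rational class of non-negative rank contains an effective divisor in $\Div(\Gamma_\QQ)$. The canonical class $K_X$ specializes to the canonical class $K$ of $\Gamma^\omega$, and the Riemann--Roch formula holds for $r$. Finally, every principal divisor in $\Div(\Gamma_\QQ)$ lifts to a principal divisor \cite[Corollary~A.9]{B}. Thus (C) and (C$_1$) are statements about classes, and (C$'$) $\Rightarrow$ (C) $\Rightarrow$ (C$_1$).

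\begin{Theorem}[\cite{Gu,BR}]\label{thm:trop}
Let $W\subset\Pic^d(X)$ be Zariski closed. There is a finite union $\Trop(W)\subset\Pic^d(\Gamma)$ of closed simplices of dimension at most $\dim W$ whose rational classes are exactly the classes $\tau_*L$ with $L\in W(\overline\KK)$.
\end{Theorem}

Here $\Trop(W)$ is the image of $W^{\rm an}$ in the skeleton of the Jacobian. Its structure is described in \cite{Gu}, and \cite{BR} identifies the retraction with $\tau_*$. The fiber over a rational class is a compact strictly analytic domain over a finite extension of $\KK$, so it contains a point of $W(\overline\KK)$ if it meets $W^{\rm an}$.

\begin{Theorem}[{\cite[Theorems~1.2 and~1.12]{KY}}]\label{thm:KY}
Let $\operatorname{char}(k)\neq2$ and let $(G,\omega)$ be hyperelliptic. Then \textup{(B)} is equivalent to the existence of a model with \textup{(C$'$)}, and also to the existence of a model with $X$ hyperelliptic.
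\end{Theorem}

\subsection{Pencils on a curve}
Let $V\subset H^0(L)$ be a pencil of degree $d$ on $X$ with base divisor $B$. The tangent space of the scheme $G^1_d(X)$ of pencils at this point has dimension
\begin{equation}\label{eqn:tangent}
2d-g-2+h^0(K_X-2L+B).
\end{equation}
This is \cite[IV, Proposition~4.1]{ACGH} together with the base point free pencil trick; both hold in every characteristic.

\begin{Lemma}[Martens]\label{lem:martens}
If $2\le d\le g-1$ and $\dim W^1_d(X)\ge d-2$, then $X$ is hyperelliptic.
\end{Lemma}

\begin{proof}
We recall the argument, to make clear that the characteristic plays no role. Take $d$ minimal. We may assume $d\ge3$. A general $L$ in a component of dimension at least $d-2$ does not lie in $W^1_{d-1}(X)+X$, so $|L|$ is a base point free pencil. By \eqref{eqn:tangent}, $h^0(K_X-2L)\ge g-d>0$, and hence $h^0(2L)\ge d+1$. As $L$ moves, we have $2L\not\sim K_X$. Clifford's theorem shows that $X$ is hyperelliptic.
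\end{proof}

\subsection{Divisors on a chain}\label{subsec:chain}
From now on a chain has genus $g\ge3$. Only $\gamma_1$ and $\gamma_g$ can be virtual; we call the non-virtual cycles \emph{real}. Removing a leaf of weight zero corresponds to contracting a $(-1)$-curve, and adding one corresponds to blowing up a smooth point of the special fiber. So we assume that a chain has no such leaves. We draw it from left to right.

Let $u_1$ and $v_g$ be the antipodes of $v_1$ and $u_g$, and define $\ell_1,\ell_g$ accordingly. Parametrize $\gamma_i$ by a circle group $\RR/\lambda_i\ZZ$, $\xi\mapsto\pt{\xi}_i$, with constant speed $\ell_i$, so that $u_i=\pt{-1}_i$ and $v_i=\pt0_i$. An element of this group is \emph{integral} if it is the image of an integer. For $1<i<g$, two integers have the same image if and only if they are congruent modulo $m_i$. Retraction onto $\gamma_i$ gives a homomorphism $\zeta_i:\Div(\Gamma^\omega)\to\RR/\lambda_i\ZZ$. It sends the points to the left of $\gamma_i$ to $-1$, and those to the right to $0$. Put $\xi_i(D)=\zeta_i(D)+i-1$. The $\xi_i$ are coordinates on $\Pic^d(\Gamma^\omega)$, and by \cite[\S3]{P1}
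\begin{equation}\label{eqn:coord}
D\sim\sum_{i=1}^g\pt{\xi_i(D)}_i+(d-g)[v_g],\qquad \zeta_i(K)=2-2i .
\end{equation}
The subtorus $\Pic^d(\Gamma)$ is cut out by $\xi_1=0$ if $\gamma_1$ is virtual, and by $\xi_g=g-d-1$ if $\gamma_g$ is virtual.

The box in row $x$ and column $y$ of a Young diagram has \emph{content} $y-x$. A \emph{tableau} is a filling $t$ by elements of $\{1,\dots,g\}$ which increases strictly along rows and columns, and in which boxes with the same entry $i$ have contents congruent modulo $m_i$.

\begin{Theorem}[{\cite[Theorem~1.4]{P1}}]\label{thm:P}
Let $\deg D=d$, $r\ge0$ and $g-d+r\ge1$. Then $r(D)\ge r$ if and only if there is a tableau $t$ with $r+1$ rows and $g-d+r$ columns such that $\xi_{t(x,y)}(D)=y-x$ for all $(x,y)$.
\end{Theorem}

Reversing the chain replaces $i$ by $g+1-i$ and $\xi_i$ by $g-d-1-\xi_i$, and rotates tableaux by a half turn. This is what ``by symmetry'' refers to below.

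We also record the following for a nodal curve $X_0$ whose dual graph is a chain. A section $\theta$ of the dualizing sheaf $\omega_{X_0}$ has the same residue $\rho_i(\theta)$, up to sign, at all nodes of a real cycle $\gamma_i$, and has no residue at the other nodes. If all $\rho_i(\theta)$ vanish, then $\theta$ is zero on the rational components and regular on the elliptic ones.

\section{Graphs with many pencils}\label{sec:ends}

\begin{Proposition}\label{prop:ends}
In cases \textup{(c)} and \textup{(d)} of Theorem~\ref{thm:main}, if a model satisfies \textup{(C$_1$)}, then $X$ is hyperelliptic.
\end{Proposition}

\begin{proof}
By Theorem~\ref{thm:trop} and Lemma~\ref{lem:martens}, it suffices to find $2\le d\le g-1$ and a $(d-2)$-dimensional polyhedral set of classes of positive rank in $\Pic^d(\Gamma)$, in which the rational classes are dense. We work on $\overline G$. A rational function on a connected union of blocks extends to $\overline G$ by constants, so linear equivalences on such a union hold on $\overline G$.

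\smallskip\noindent{\bf Case (c).}\quad
Let $B_1,\dots,B_n$ be all the ends, with genera $g_j$ and attaching points $c_j$. Let $B_0$ be what remains after removing the sets $B_j\smallsetminus\{c_j\}$, and let $g_0$ be its genus. Consider
\[
D=D_0+F_1+\dots+F_n,
\]
where $D_0$ is any divisor of degree $g_0+2$ on $B_0$, and $F_j$ is any effective divisor of degree $g_j-1$ on $B_j$. By Riemann--Roch, $D_0$ has rank at least $2$ on $B_0$, and $2[c_j]+F_j$ has positive rank on $B_j$. Hence $D_0$ can be moved to contain any point of $B_0$, or any $2[c_j]$, and so $r(D)\ge1$. Each virtual loop is an end with $F_j=0$, so the class of $D$ lies in $\Pic(\Gamma)$. Its degree is $d=g+2-n\le g-1$, and these classes form a set of dimension $g_0+\sum_j(g_j-1)=d-2$.

\smallskip\noindent{\bf Case (d).}\quad
Let $B_0$ be the given union of blocks, of genus $g_0\ge3$, and let $D_0$ be a rational divisor of degree $2$ and rank $1$ on it. The rest of $\overline G$ consists of subgraphs $B_j$, of genus $g_j$, each attached to $B_0$ at one point $c_j$. Let $F_j$ be any effective divisor of degree $g_j$ on $B_j$. As $[c_j]+F_j$ has positive rank on $B_j$, the divisor $D_0+\sum F_j$ has positive rank. Its degree is $d=g-g_0+2\le g-1$, and these classes form a set of dimension $d-2$.
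\end{proof}

\section{Pencils on a chain with a resonant index}\label{sec:pencils}

In this section the chain has a resonant index, and $m$ is the least value of $m_i$ over the resonant indices. By minimality, no index $j$ with $j<m$ or $j>g+1-m$ is resonant. In particular $m_j>j$ for $1<j<m$.

\begin{Lemma}\label{lem:rows}
Let $D$ have positive rank and degree $d\le g+1-m$.
\begin{enumerate}
\item We have $d\ge m$, and at most $d-m$ of the $\xi_j(D)$ are non-integral.
\item If $d=m$, then the chain is $m$-uniform and $D\sim m[v_{m-1}]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take a tableau $t$ for $D$ with two rows and $b=g-d+1\ge m$ columns. Suppose that $j=t(1,y)=t(2,y')$. Then $y'<y$, and $m_j$ divides $y-y'+1$. Moreover
\[
y-y'+1\le y\le j,\qquad y-y'+1\le b-y'+1\le g+1-j.
\]
So $j$ is resonant and $y-y'+1\ge m$. Therefore the first $m-1$ entries of the first row occur only once, and so do the last $m-1$ entries of the second row. Thus $t$ has at least $b+m-1=g-(d-m)$ different entries, which proves (1).

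If $d=m$, then $t$ has exactly $b+m-1=g$ different entries. All the remaining entries must then be common to the two rows, so the rows are $1,\dots,b$ and $m,\dots,g$. Every $j$ with $m\le j\le b$ is resonant and has $m_j\mid m$, whence $m_j=m$. The coordinates prescribed by $t$ are those of $m[v_{m-1}]$.
\end{proof}

\begin{Theorem}\label{thm:rigid}
If a model satisfies \textup{(C$_1$)}, then $X$ has a pencil of degree $m$, and the chain is $m$-uniform.
\end{Theorem}

\begin{proof}
Let $i$ be resonant with $m_i=m$. Put $d=g+1-m$ and $S=\{m,\dots,g+1-m\}\smallsetminus\{i\}$, so that $|S|=d-m$.

\Step{1}
The tableau
\[
\begin{array}{ccccc}
1&2&\cdots&m-1&i\\
i&g+2-m&\cdots&g-1&g
\end{array}
\]
defines a torus of classes of positive rank in $\Pic^d(\Gamma)$, with free coordinates $\xi_j$ for $j\in S$. Let $W\subset\Pic^d(X)$ be the closure of the set of those $L$ that carry a pencil whose base divisor $B$ satisfies $h^0(K_X-2L+B)=0$. By \eqref{eqn:tangent}, $\dim W\le 2d-g-2=|S|-1$. Hence the torus contains a rational class $D\notin\Trop(W)$ such that $2\xi_j(D)$ is non-integral for all $j\in S$.

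By (C$_1$), $D$ lifts to some $L$ that carries a pencil. Let $B$ be its base divisor, and $\beta=\deg B$. Since $L\notin W$, there is an effective divisor
\[
F\sim K-2D+\tau_*B,\qquad \deg F=2m-4+\beta .
\]

\Step{2}
We locate $\tau_*B$. The divisor $D-\tau_*B$ has positive rank, so by Lemma~\ref{lem:rows} it has at most $|S|-\beta$ non-integral coordinates. The divisor $D$ has $|S|$ of them. A single point has at most one non-integral $\zeta_j$, and it then lies in $\gamma_j\smallsetminus\{u_j,v_j\}$. It follows that the $\beta$ points of $\tau_*B$ lie on distinct cycles $\gamma_j$ with $j\in S$, and that $\xi_j(D-\tau_*B)$ is integral for those $j$.

Consequently, for each $j\in S$, the element $\zeta_j(F)$ differs from $-\xi_j(D)$ or from $-2\xi_j(D)$ by an integral element. It is therefore non-integral, and $F$ has a point in $\gamma_j\smallsetminus\{u_j,v_j\}$.

\Step{3}
Let $N_j$ be the degree of the part of $F$ at or to the left of $u_j$. We claim that $N_j\ge j-2$ for $2\le j\le m$. This is clear for $j=2$. Assume it for some $j<m$. If $F$ has a point in $\gamma_j\smallsetminus\{u_j,v_j\}$, then $N_{j+1}\ge N_j+1$. Otherwise $\zeta_j(F)=-N_j$. Since $\zeta_j(D)=\zeta_j(\tau_*B)=0$, we get from \eqref{eqn:coord} that
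\[
N_j\equiv2j-2\pmod{m_j}.
\]
As $m_j>j$ and $N_j\ge j-2$, this gives $N_{j+1}\ge N_j\ge2j-2\ge j-1$. The claim follows.

So $F$ has at least $m-2$ points at or to the left of $u_m$. By symmetry it has at least $m-2$ points at or to the right of $v_{g+1-m}$. Together with Step~2 this yields
\[
2m-4+\beta=\deg F\ge2(m-2)+|S|.
\]
Hence $\beta=|S|$, and $L-B$ carries a pencil of degree $m$. Lemma~\ref{lem:rows}(2), applied to its specialization, finishes the proof.
\end{proof}

\section{Semi-stable curves with a pencil}\label{sec:curves}

We must construct a model over $R$ itself, and $\operatorname{char}(k)$ may divide $m$. We therefore deform a rational function directly, in place of a cover.

\begin{Proposition}\label{prop:exist}
An $m$-uniform chain has a model whose generic fiber carries a rational function of degree $m$.
\end{Proposition}

\begin{proof}
\Step{1}
If $\gamma_1$ is real and has at least two edges, let $z_0,z_1$ be the other endpoints of its two edges at $v_1$. Otherwise put $z_0=z_1=v_1$. For $2\le j<m$ put $z_j=\pt j_j$; this is a vertex, and $j[u_j]+[z_j]\sim(j+1)[v_j]$. Then $Z=\sum_{j=0}^{m-1}[z_j]$ is equivalent to $m[v_{m-1}]$. By symmetry we obtain $P\sim m[u_{g+2-m}]$, supported on the last $m-1$ cycles. Uniformity gives $Z\sim P$, so there is $\varphi:V(G)\to\ZZ$ with
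\begin{equation}\label{eqn:phi}
Z(v)-P(v)+\sum_{e=vv'}\bigl(\varphi(v')-\varphi(v)\bigr)=0\qquad(v\in V(G)).
\end{equation}
For $2\le j\le g+1-m$, sum \eqref{eqn:phi} over the vertices at or to the left of $u_j$. We see that the two slopes of $\varphi$ along $\gamma_j$ at $u_j$ have negative sum. If $j\ge m$, the sum is $-m$ and $\varphi$ is linear on both arcs. The slopes are then $-\ell_j'/\gcd(\ell_j,\ell_j')$ and $-\ell_j/\gcd(\ell_j,\ell_j')$, which are coprime. Using also \eqref{eqn:phi} at $z_0$, and symmetry, we find that $\varphi$ is non-constant on every cycle of $G$ with at least two edges.

\Step{2}
Let $X_0=\bigcup C_v$ be any nodal curve over $k$ with dual graph $(G,\omega)$. Choose a rational function $f_v$ on $C_v$ that has order $\varphi(v')-\varphi(v)$ at each node joining $C_v$ to another component $C_{v'}$, has $Z(v)$ simple zeros and $P(v)$ simple poles at smooth points of $X_0$, and is a unit elsewhere. We call these zeros and poles the marked points. For $C_v\cong\mathbb P^1$, the function exists by \eqref{eqn:phi}. Otherwise $C_v$ has arithmetic genus $1$ and, say, $P(v)=0$ and $Z(v)\in\{2,3\}$. The zeros are then to be chosen in a given complete linear system of degree $2$ or $3$, whose general member is reduced and avoids the nodes. (A map of degree $2$ from $C_v$ to $\mathbb P^1$ is separable also in characteristic $2$.)

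By Step~1, every cycle $\gamma_j$, real or virtual, contains a vertex $v$ for which $f_v$ has a zero or pole of order prime to $\operatorname{char}(k)$. For this vertex, $df_v\ne0$.

\Step{3}
Let $\pi$ be a uniformizer. Deformations of the nodes of $X_0$ can be prescribed freely \cite[\S1]{DM}. So there is a model $\Xscr$ with local equation $xy=c_e\pi$ at the node $e$, where the units $c_e$ and the reductions of $x,y$ are given in advance. Extend the marked points to sections, forming divisors $\mathscr Z$ and $\mathscr P$, and put
\[
\Nscr=\OO_\Xscr\Bigl(\mathscr P-\mathscr Z-\sum_v\varphi(v)C_v\Bigr).
\]
Then $\pi^{\varphi(v)}f_v$ trivializes $\Nscr|_{C_v}$. Let $e=vv'$ and $s=\varphi(v')-\varphi(v)$, with $x$ the parameter on $C_v$. Near this node, $\Nscr$ is generated by $\pi^{\varphi(v)}x^s=c_e^s\pi^{\varphi(v')}y^{-s}$. The non-loop edges with $s=0$ form a forest, so after rescaling the $f_v$ the trivializations agree at these nodes. At the nodes with $s\neq0$, we make them agree by the choice of $c_e$. Thus $\Nscr|_{X_0}$ is trivial.

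\Step{4}
We now modify the formal completion of $\Xscr$ so that $\Nscr$ becomes trivial. Let $V\subset X_0$ be the complement of the nodes and the marked points, and let $f=(f_v)$, a unit on $V$. Choose a finite set $Q\subset V$ that meets every component and contains all zeros in $V$ of the non-zero forms $df_v$. Put $U=X_0\smallsetminus Q$. Both $U$ and $V$ are affine.

Suppose that the trivialization has been extended modulo $\pi^n$. Extend it modulo $\pi^{n+1}$ over $U$ and over $V$. The ratio of the two extensions is $1+\pi^nh$, and the obstruction to a global extension is the class of $h$ in $H^1(X_0,\OO)$. Let $\partial$ be a vector field on $U\cap V$. By smoothness, the formal scheme over $U\cap V$ has an automorphism congruent to $\mathrm{id}+\pi^n\partial$ modulo $\pi^{n+1}$. Regluing by it changes $h$ by $\pm\partial f/f$. It changes nothing modulo $\pi^n$, and nothing near the nodes or the marked points.

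The classes of the functions $\partial f/f$ fill $H^1(X_0,\OO)$. Indeed, on a component with $df_v\ne0$ they include all regular functions on $U\cap V\cap C_v$. So a section $\theta$ of $\omega_{X_0}$ that is orthogonal to them vanishes on each such component. By Step~2, all $\rho_j(\theta)$ vanish and $\theta$ is zero on the elliptic components. Hence $\theta=0$.

We can therefore remove the obstruction at every order. In the limit we get a proper formal curve with the same local equations at the nodes, on which $\Nscr$ is trivial. Its algebraization is a model, and a generator of $\Nscr$ is a rational function with divisor $\mathscr Z-\mathscr P$ on the generic fiber.
\end{proof}

\section{Rank of divisors on a uniform chain}\label{sec:paths}

\begin{Definition}
An \emph{admissible divisor} on a chain is a sum $E=E_1+\dots+E_g$, where $E_i\in\Div(\Gamma_\QQ)$ is effective and supported on $\gamma_i\cap\Gamma$, such that the following hold with $I(E)=\{i\mid E_i=0\}$.
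\begin{enumerate}
\item If $\gamma_i$ is real, then $E_i$ avoids $v_i$ when $I(E)$ has an element greater than $i$, and avoids $u_i$ when $I(E)$ has an element less than $i$.
\item If $\gamma_i$ is virtual, then $\deg E_i\ne1$.
\end{enumerate}
\end{Definition}

Let the chain be uniform. If it is $m$-uniform, put $n=m-1$ and $n'=g+1-m$. If it has no resonant index, put $m=g$ and $n=n'=\lfloor g/2\rfloor$. In both cases $n<m$, $g-n'<m$, and
\[
m_i>i\ \ (1<i\le n),\qquad m_i=m\ \ (n<i\le n'),\qquad m_i>g+1-i\ \ (n'<i<g).
\]
Put $T=m[v_{n'}]\sim m[v_n]$. The use of $m$-cores and periodic permutations in the next proof follows \cite{CPJ,LLV,P2}.

\begin{Proposition}\label{prop:paths}
Let $D\in\Div(\Gamma_\QQ)$ have degree $d\le g-1$ and rank $r\ge1$. Then the class of $D$ is a limit of rational classes $D'\in\Pic^d(\Gamma)$ with the following property. There are integers $e_\alpha\ge0$ with $\sum_\alpha(e_\alpha+1)\ge r+1$, and admissible divisors $E^\alpha\sim D'-e_\alpha T$, such that the sets $I(E^\alpha)$ are pairwise disjoint.
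\end{Proposition}

\begin{proof}
\Step{1}
We identify a partition $\lambda$ with its set of \emph{beads} $b_x(\lambda)=\lambda_x+1-x$, $x\ge1$. The empty partition is $A=\ZZ_{\le0}$, and adding a box of content $c$ moves a bead from $c$ to $c+1$. If $\lambda$ has $h$ rows, the contents of its addable boxes are among $b_1,\dots,b_{h+1}$, and
\begin{equation}\label{eqn:beads}
b_1(\lambda)-b_{h+1}(\lambda)=\lambda_1+h\le|\lambda|+1 .
\end{equation}
Put $C=\ZZ_{\ge g-d}$. A partition contains the rectangle with $r+1$ rows and $g-d+r$ columns if and only if it has at least $r+1$ beads in $C$. Reversing the chain corresponds to the reflection $c\mapsto g-d-c$, which exchanges $A$ and $C$.

Take a tableau $t$ for $D$ on this rectangle. If $\gamma_1$ is virtual, then $\xi_1(D)=0$, so we may assume that $t(1,1)=1$. Likewise we assume that $g$ is the last entry if $\gamma_g$ is virtual. For each entry $i$, let $c_i$ be the content of one box containing $i$. Then $\xi_i(D)=c_i$.

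Let $\lambda^i$ consist of the boxes with entries at most $i$. The boxes with entry $i$ are addable for $\lambda^{i-1}$. If $i\le n$ and $|\lambda^{i-1}|\le i-1$, then by \eqref{eqn:beads} the addable boxes have contents that are distinct modulo $m_i$, and also modulo $m$. By induction, each $i\le n$ occurs at most once. By symmetry, so does each $i>n'$. Thus, for every $i$, all boxes with entry $i$ have content congruent to $c_i$ modulo $m$.

\Step{2}
Let $s_i$ be the involution of $\ZZ$ that exchanges $c$ and $c+1$ for all $c\equiv c_i\pmod m$. Let $s_i^+$ be the operation on partitions that adds all addable boxes of content congruent to $c_i$ modulo $m$; it preserves inclusions. An $m$-core is a partition whose set of beads is stable under subtracting $m$. It cannot have an addable and a removable box with congruent contents. So for an $m$-core $\lambda$, the partition $s_i\lambda$ is an $m$-core, and $s_i^+\lambda$ is the larger of $\lambda$ and $s_i\lambda$.

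For a set $U$ of entries, let $w_U$ and $w_U^+$ be the composites of the $s_i$ and of the $s_i^+$, respectively, applied in increasing order of $i\in U$. Then
\[
w_U(\emptyset)\subset w_U^+(\emptyset)=w_{U'}(\emptyset),
\]
where $U'\subset U$ is the set of steps at which $s_i^+$ adds a box. Call $U$ \emph{good} if $|w_U(A)\cap C|\ge r+1$. This notion is invariant under reversing the chain. If $U$ is the set of all entries, then $w_U^+(\emptyset)$ contains the rectangle, so $U'$ is good.

Fix a good $U$ of least cardinality. Then $U'=U$, and $|U|\ge2$ because $r\ge1$. The least $i\in U$ has $c_i\equiv0\pmod m$. If $\gamma_1$ is virtual, we replace this element by $1$, which does not change $w_U$. By symmetry, we may also assume that $g\in U$ if $\gamma_g$ is virtual.

Put $w_i=w_{U\cap[1,i]}$ and $\nu^i=w_i(\emptyset)$. For $i\le n$, Step~1 shows that $\lambda^i=s_i^+\lambda^{i-1}$ whenever $i$ is an entry, and so $\nu^i\subset\lambda^i$. The contents of the boxes of $\lambda^i$ differ by less than $m$. Therefore
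\begin{equation}\label{eqn:onebox}
\nu^i\smallsetminus\nu^{i-1}\text{ is a single box, of content exactly }c_i\qquad(i\in U,\ i\le n).
\end{equation}

Define $D'$ by replacing $\xi_i(D)$, for each $i\notin U$, with a nearby non-integral rational value. The virtual coordinates are unchanged, so $D'\in\Pic^d(\Gamma)$.

\Step{3}
Let $\alpha$ run over the integers with $-m<\alpha\le0$ and $w_g(\alpha)\in C$, and put $e_\alpha=\lfloor(w_g(\alpha)-g+d)/m\rfloor$. Since $w_g$ commutes with translation by $m$,
\[
\sum_\alpha(e_\alpha+1)=|w_g(A)\cap C|\ge r+1 .
\]
Fix $\alpha$. We shall choose integers $p(0)=0,\ p(1),\dots,\ p(g)=g-d+e_\alpha m$ with $p(i)\le p(i-1)+1$. Put $\delta_i=0$ for $i\le n'$ and $\delta_i=e_\alpha m$ for $i>n'$. We take $E_i$ in the class
\begin{equation}\label{eqn:Ei}
\pt{\xi_i(D')}_i+(p(i-1)-\delta_i)[u_i]-(p(i)-\delta_i)[v_i]
\end{equation}
on $\gamma_i$. By \eqref{eqn:coord}, the sum $E^\alpha=\sum E_i$ will be equivalent to $D'-e_\alpha T$.

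Call step $i$ \emph{rising}, \emph{flat} or \emph{falling} according as $p(i)-p(i-1)$ is $1$, $0$ or negative. For $i\le n'$ the three cases are as follows.
\begin{itemize}
\item At a rising step we shall have $i\in U$ and $p(i-1)=c_i$ in $\RR/\lambda_i\ZZ$. Then \eqref{eqn:Ei} is trivial, and $E_i=0$.
\item At a flat step, $E_i=\pt{\xi_i(D')-p(i-1)}_i$. If $i\notin U$, this is neither $u_i$ nor $v_i$. If $i\in U$, it is $v_i$ exactly when $p(i-1)\equiv c_i$, and $u_i$ exactly when $p(i-1)\equiv c_i+1$, modulo $m_i$.
\item At a falling step, \eqref{eqn:Ei} has degree at least $2$. If $\gamma_i$ is real, we choose $E_i$ effective, rational, and disjoint from $u_i$ and $v_i$. If $i=1$ and $\gamma_1$ is virtual, we take $E_1=(1-p(1))[v_1]$.
\end{itemize}

\Step{4}
For $n\le i\le n'$ put $p(i)=w_i(\alpha)$. For $n<i\le n'$, step $i$ is rising if $i\in U$ and $p(i-1)\equiv c_i$, falling if $i\in U$ and $p(i-1)\equiv c_i+1$, and flat otherwise; the congruences are modulo $m=m_i$. So $E_i$ avoids $u_i$ and $v_i$, and step $i$ is rising for at most one $\alpha$.

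Next, $p(n)=b_x(\nu^n)$ for some $x$, and different $\alpha$ give different $x$. Let $h_i$ be the number of rows of $\nu^i$, and put
\[
p(i)=b_{\min(x,\,h_i+1)}(\nu^i)\qquad(0\le i<n).
\]
Then $p(0)=0$. A step $i\le n$ is rising exactly when $i\in U$ and the box in \eqref{eqn:onebox} lies in row $x$. In that case $p(i-1)=c_i$, and this happens for at most one $\alpha$. If this box starts a new row above row $x$, the step is falling.

Suppose that a step $i\le n$ with $i\in U$ is flat. Then $p(i-1)$ and $c_i$ are two different beads among the first $h_{i-1}+1$ beads of $\nu^{i-1}$. In particular $i>1$, which gives the condition on a virtual $\gamma_1$. By \eqref{eqn:beads},
\[
0<|c_i-p(i-1)|\le i<m_i,
\]
so $E_i\ne[v_i]$. Since $c_i+1$ is not a bead of $\nu^{i-1}$, we can have $E_i=[u_i]$ only if $c_i-p(i-1)=i$. By \eqref{eqn:beads}, $p(i-1)$ is then the last of these beads. So row $x$ of $\nu^{i-1}$ is empty and no earlier step is rising, which is what admissibility requires.

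Finally, $g-d-(p(n')-e_\alpha m)$ is a bead of the partition that plays the role of $\nu^n$ for the reversed chain, and different $\alpha$ give different beads. Apply the same construction to it, obtaining $p^*(0),\dots,p^*(g-n')$, and put $p(i)=g-d+e_\alpha m-p^*(g-i)$ for $i\ge n'$. The classes \eqref{eqn:Ei} for $i>n'$ are those attached to $p^*$ on the reversed chain, so they have the symmetric properties. Thus each $E^\alpha$ is admissible, and $I(E^\alpha)$ is its set of rising steps. These sets are pairwise disjoint.
\end{proof}

\section{Lifting divisors from a chain}\label{sec:lift}

In this section $\Xscr$ is any model of any chain. Lifting by intersecting translates of loci of effective divisors goes back to \cite{CJP}. Here we prove transversality on the special fiber, and deduce the independence of the sections from it.

\begin{Proposition}\label{prop:lift}
Let $D\in\Div(\Gamma_\QQ)$ have degree at most $g-1$, and let $M_\alpha$ be finitely many line bundles on $X$ with $h^0(M_\alpha)>0$. Suppose that $D-\tau_*M_\alpha\sim E^\alpha$, where the $E^\alpha$ are admissible and the sets $I_\alpha=I(E^\alpha)$ are pairwise disjoint. Then there is a line bundle $L$ on $X$ with $\tau_*L\sim D$ and $h^0(L)\ge\sum_\alpha h^0(M_\alpha)$.
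\end{Proposition}

\begin{proof}
After a finite base change and minimal resolution, we may assume that the $M_\alpha$ are defined over $\KK$, that all the given divisors are supported on vertices, and that the components of the special fiber $X_0$ are smooth. Extend $M_\alpha$ to a line bundle $\mathscr M_\alpha$ on $\Xscr$ of multidegree $D-E^\alpha$. For a line bundle $L_0$ on $X_0$ of multidegree $D$, put $L_\alpha=L_0\otimes\mathscr M_\alpha^{-1}$.

The set $I_\alpha$ is non-empty because $\deg E^\alpha<g$. Let $Y_\alpha\subset X_0$ be the union of the components that correspond to the vertices on the cycles $\gamma_i$ with $\min I_\alpha\le i\le\max I_\alpha$ and on the bridges between them.

\Step{1}
We find $L_0$, and effective divisors $\Delta_\alpha$ on $Y_\alpha$ supported at smooth points of $X_0$, such that $L_\alpha|_{Y_\alpha}\cong\OO(\Delta_\alpha)$ for all $\alpha$.

Let $C$ be the elliptic component belonging to a virtual cycle $\gamma_i$. By admissibility, $\deg L_\alpha|_C$ is $0$ if $i\in I_\alpha$, and at least $2$ otherwise. The first case occurs for at most one $\alpha$, and we choose $L_0$ so that $L_\alpha|_C$ is then trivial. We can now choose $\Delta_\alpha$ so that $L_\alpha(-\Delta_\alpha)$ is trivial on each component of $Y_\alpha$. Such a bundle on $Y_\alpha$ is described by gluing constants in $k^\times$, one for each real cycle of $Y_\alpha$.

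If $i\in I_\alpha$, we make the $i$-th constant equal to $1$ by regluing $L_0$ at a node of $\gamma_i$. As the $I_\alpha$ are disjoint, this can be done for all $\alpha$ at once. If $\gamma_i$ is a real cycle of $Y_\alpha$ with $i\notin I_\alpha$, then $\Delta_\alpha$ has a point on a rational component of $\gamma_i$ with exactly two nodes. Moving this point multiplies the $i$-th constant by any element of $k^\times$ and does not affect the others. So all the constants can be made $1$.

\Step{2}
Let $N$ be the kernel of $L_\alpha\to L_\alpha|_{Y_\alpha}$. We show that $H^1(N)=0$. Call a cycle \emph{outer} if it has a vertex outside $Y_\alpha$. There are $g-p_a(Y_\alpha)$ outer cycles. For each of them $E^\alpha_i$ is non-zero, and by admissibility these $E_i^\alpha$ make up the part of $E^\alpha$ outside $Y_\alpha$. Twist $N$ down by general points until one point of each of these $E^\alpha_i$ remains. We obtain $N'\subset N$ of finite colength with $\chi(N')=0$, so it suffices to show that $H^0(N')=0$.

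A section vanishes on a rational component as soon as it vanishes at more nodes than its degree there. On an outer elliptic component the bundle is general, since at least one general point was removed. So the same rule applies there if we do not count the remaining point of the virtual cycle. Now move outward from $Y_\alpha$, where a section of $N'$ is zero. The vanishing passes along the bridges, which carry degree zero, and reaches the nearest vertex of the next real cycle. This cycle carries a single point, at another vertex. The vanishing reaches that point from both sides, and so covers the cycle. Hence $H^0(N')=0$.

Consequently the section defining $\Delta_\alpha$ extends to $\sigma_\alpha\in H^0(X_0,L_\alpha)$, and $H^1(X_0,L_\alpha)\cong H^1(Y_\alpha,\OO(\Delta_\alpha))$.

\Step{3}
We claim that
\begin{equation}\label{eqn:petri}
H^1(X_0,\OO)\longrightarrow\bigoplus_\alpha H^1(X_0,L_\alpha),\qquad\eta\mapsto(\eta\sigma_\alpha)_\alpha
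\end{equation}
is surjective. By duality, we must show that the subspaces $H^0(Y_\alpha,\omega_{Y_\alpha}(-\Delta_\alpha))$ of $H^0(\omega_{X_0})$ are independent. Let $\theta_\alpha$ be elements of them with $\sum\theta_\alpha=0$.

Let $\gamma_i$ be real and $i\notin I_\alpha$. Then $\rho_i(\theta_\alpha)=0$, because either $\gamma_i$ is outer, or $\theta_\alpha$ has a zero on a rational component of $\gamma_i$ with two nodes. Since the $I_\alpha$ are disjoint, all $\rho_i(\theta_\alpha)$ vanish. So $\theta_\alpha$ is zero on the rational components and regular on the elliptic ones. On the elliptic component of a virtual $\gamma_i$ it is zero unless $i\in I_\alpha$, since otherwise that component lies outside $Y_\alpha$ or meets $\Delta_\alpha$. Disjointness again gives $\theta_\alpha=0$ for all $\alpha$.

\Step{4}
Suppose that $L_0$ and the $\sigma_\alpha$ have been lifted modulo $\pi^n$. Lift the bundle modulo $\pi^{n+1}$. The obstructions to lifting the sections lie in the target of \eqref{eqn:petri}, and changing the lift of the bundle by $\eta$ changes them by the image of $\eta$. So they can be made zero. By Grothendieck's existence theorem we obtain a line bundle $\mathscr L$ on $\Xscr$ and non-zero sections $\widetilde\sigma_\alpha$ of $\mathscr L\otimes\mathscr M_\alpha^{-1}$. The restriction $L$ of $\mathscr L$ to $X$ satisfies $\tau_*L\sim D$.

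On a relative curve $H^1$ commutes with base change. By Nakayama's lemma, the analogue of \eqref{eqn:petri} on $X$ is therefore surjective. Dually,
\[
\bigoplus_\alpha H^0(K_X-L+M_\alpha)\longrightarrow H^0(K_X),\qquad(\psi_\alpha)\mapsto\sum\widetilde\sigma_\alpha\psi_\alpha
\]
is injective. Since $h^0(L)>0$ and $\deg L\le g-1$, there is a non-zero $\psi\in H^0(K_X-L)$. If $\sum\widetilde\sigma_\alpha q_\alpha=0$ with $q_\alpha\in H^0(M_\alpha)$, then multiplying by $\psi$ shows that every $q_\alpha\psi$ is zero. Thus $\bigoplus_\alpha H^0(M_\alpha)$ injects into $H^0(L)$.
\end{proof}

\begin{Lemma}\label{lem:prime}
Every line bundle $L$ on $X$ is of the form $\OO(\sum n_iP_i)$ with the points $\tau(P_i)$ pairwise distinct. In particular, \textup{(C)} implies \textup{(C$'$)} for a chain.
\end{Lemma}

\begin{proof}
Fix $N\ge2$ invertible in $k$. Put $n_i=1$ if $\gamma_i$ is real and $n_i=N$ if it is virtual. Let $Z$ be a divisor of degree $\deg L-\sum n_i$ whose support consists of two general rational points on each real cycle. Then $\tau_*L\sim Z+\sum_{i=1}^gn_i[y_i]$, where $y_i$ is the weighted vertex if $\gamma_i$ is virtual, and otherwise a point of $\gamma_i\smallsetminus\{u_i,v_i\}$ outside the support of $Z$. Lift each point of $Z$, keeping its coefficient, to get $\widetilde Z$.

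After a base change, $L(-\widetilde Z)$ extends to $\Xscr$ with multidegree $\sum n_i[y_i]$. Consider the map $(P_i)\mapsto\OO(\sum n_iP_i)$ to the line bundles of this multidegree on $X_0$, where $P_i$ runs over the smooth points of $X_0$ on $C_{y_i}$. It is \'etale, because no non-zero section of $\omega_{X_0}$ vanishes at all the $P_i$. It is also surjective. Indeed, on an elliptic component there are $N^2\ge4$ choices of $P_i$ that give the right restriction, and at most two of them are nodes; the other $P_i$ then adjust the gluing constants. Hensel's lemma finishes the proof.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:chain}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
We know that (C$'$) $\Leftrightarrow$ (C) $\Rightarrow$ (C$_1$). By Theorem~\ref{thm:rigid}, (C$_1$) implies the stated condition. Assume this condition, and let $D$ be a rational class of degree $d$ and rank $r$. By the specialization lemma it suffices to find a lift of rank at least $r$. By the two Riemann--Roch formulae we may assume that $d\le g-1$. If $r=-1$ any lift will do, and if $r=0$ we lift an effective representative.

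Let $r\ge1$, and take $D'$, $e_\alpha$ and $E^\alpha$ as in Proposition~\ref{prop:paths}. If no index is resonant, then $\deg T=g>d$, so every $e_\alpha$ is zero, and we put $M_\alpha=\OO_X$. Otherwise let $H$ be a line bundle of degree $m$ and positive rank on $X$. Then $\tau_*H\sim T$ by Lemma~\ref{lem:rows}(2), and we put $M_\alpha=H^{\otimes e_\alpha}$. In both cases $h^0(M_\alpha)\ge e_\alpha+1$, so Proposition~\ref{prop:lift} shows that $D'\in\Trop(W^r_d(X))$. This set is closed, so it contains $D$. By Theorem~\ref{thm:trop}, $D$ lifts to $W^r_d(X)$. This proves (C).

A suitable model exists by Proposition~\ref{prop:exist} if the chain is $m$-uniform. If no index is resonant, any regular smoothing of a nodal curve with dual graph $(G,\omega)$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A graph of genus $2$ is hyperelliptic and satisfies (B). So (i) implies (iii) by Theorems~\ref{thm:KY} and~\ref{thm:chain}, and we know that (iii) $\Rightarrow$ (ii) $\Rightarrow$ (iv).

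Assume (iv). In case (a), lifting a rational divisor of degree $2$ and rank $1$ shows that $X$ is hyperelliptic. In cases (c) and (d) the same holds by Proposition~\ref{prop:ends}. Then $(G,\omega)$ is hyperelliptic by the specialization lemma, and it satisfies (B) by Theorem~\ref{thm:KY}. A cactus that falls under neither (a) nor (c) is a chain of genus at least $3$, and it is uniform by Theorem~\ref{thm:chain}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $(G,\omega)$ has at least three ends, then it is hyperelliptic and satisfies (B), by Theorem~\ref{thm:main}. Suppose that it has at most two. If both sides of a bridge have positive genus, then each side contains an end. So a vertex lies on at most two such bridges, and (B) holds. Every virtual loop is an end, so $\sum_v\omega(v)\le2$.
\end{proof}

\begin{Example}
Give weight $1$ to three vertices of the complete graph $K_4$. The resulting graph has no bridges and is not hyperelliptic. It has three ends, so for $\operatorname{char}(k)\ne2$ none of its models satisfies (C).
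\end{Example}

\begin{Example}
A chain of genus $4$ with $(m_2,m_3)=(2,3)$ satisfies (B), but has no model with (C). Next consider chains of genus $6$. If $(m_2,\dots,m_5)=(3,4,4,3)$, every model satisfies (C). For $(3,3,3,3)$, exactly the models with trigonal generic fiber do, and such models exist. For the intermediate sequence $(3,3,4,3)$, no model does.
\end{Example}

\end{document}
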